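\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Maps with tight boundaries: quasi-polynomiality from Tutte's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouttier, Guitter and Miermont proved that the generating function of maps of genus $g$ with $n$ tight boundaries is, after normalization, a parity-dependent quasi-polynomial in the squares of the boundary lengths. Its coefficients are rational in the derivatives of two basic series $R$ and $S$, and the Euler characteristic of moduli space appears as a correction when all lengths vanish. We give a short proof of the complete statement. We write Tutte's equation in the basis of Chebyshev polynomials, where a marked vertex obeys the same formulas as a face of length zero, so that one induction covers all genera, all parities and both kinds of boundaries. We also give an elementary proof of the underlying trumpet decomposition. No result from topological recursion is used.
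\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

A marked face of a map is tight if its contour cannot be shortened by a homotopy. Norbury~\cite{Nor10} counted the maps in which all faces are marked and tight, and found quasi-polynomials in the squared face degrees. Norbury and Scott~\cite{NS13} found the same structure in the topological recursion of spectral curves parametrized by a Zhukovsky variable. Bouttier, Guitter and Miermont~\cite{BGM24} connected these facts by allowing unmarked faces with arbitrary weights. They showed that the generating function of maps of genus $g$ with tight boundaries of lengths $\ell_1,\ldots,\ell_n$ has the form
\[
T^{(g)}_{\ell_1,\ldots,\ell_n}=R^{(\ell_1+\cdots+\ell_n)/2}\,\fT^{(g)}_n(\ell_1^2,\ldots,\ell_n^2),
\]
with $\fT^{(g)}_n$ a quasi-polynomial of degree $3g-3+n$. Here a length zero stands for a marked vertex, and a correction is needed when all lengths are zero. Their full statement~\cite[Theorem~4.1]{BGM24}, which also describes the coefficients, is Theorem~\ref{thm:main} below.

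The proof in~\cite{BGM24} takes from topological recursion the Norbury--Scott theorem and the expression of the genus $g$ free energy in terms of moments~\cite{Eyn16}. The moments are converted into derivatives of $R$ and $S$ by a multivariate Lagrange inversion. Boundaries are then added one at a time, using a bijective enumeration of pairs of pants and a case analysis on parities.

In this paper we show that these steps can be dispensed with. Making a boundary tight amounts to replacing a monomial by a Chebyshev polynomial $c_\ell$. In Tutte's equation, each boundary other than the first then acts as \emph{multiplication by $c_\ell$}, and this remains true for a marked vertex, with $c_0=2$. The equation is solved by taking polar parts at two points, and the Taylor coefficients of $c_\ell$ at these points are quasi-polynomials in $\ell^2$. This accounts for the quasi-polynomiality. One first-order differential equation then gives the structure of the coefficients. The outside results we use are Tutte's equation, two standard facts about curves on surfaces, and the Harer--Zagier formula, which serves only to identify a constant and to show that the degree bound is attained.

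Several ingredients have a history. Solving loop equations by expanding at the endpoints of the cut is the moment method of~\cite{ACKM93}, from which topological recursion grew. That Chebyshev polynomials diagonalize the cylinder function is familiar in random matrix theory~\cite{Joh98}. The closest relative of our recursion is the discrete recursion of Giacchetto, Maity and Mazenc~\cite{GMM25}, which extends that of~\cite{Nor10}; it concerns positive lengths and is deduced from topological recursion. A bijective derivation of topological recursion for maps was recently given in~\cite{BoGM26}. Expressions in terms of derivatives of $R$ and $S$ also appear in~\cite{Bud22,EW19}.

\subsection{Basic definitions}

We follow the conventions of~\cite{BGM24}.

\paragraph{Maps and boundaries.}
A map of genus $g$ is a connected graph cellularly embedded in the closed oriented surface of genus $g$, up to orientation-preserving homeomorphism. Its \emph{boundaries} are $n$ distinct labeled faces or vertices. The \emph{length} of a boundary-face is its degree, and that of a boundary-vertex is $0$. A boundary-face is \emph{rooted} when one of its corners is marked. Unmarked faces are called \emph{inner}.

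The surface is punctured at each boundary. A path may go around the puncture at a boundary-vertex at no cost in length. A boundary-face is \emph{tight} if no closed path freely homotopic to its contour, in the punctured surface, is shorter than this contour. Boundary-vertices are always tight.

\paragraph{Generating functions.}
A map is weighted by $t$ per non-boundary vertex, by $t_i$ per inner face of degree $i$, and by the inverse of its number of automorphisms. We let $T^{(g)}_{\ell_1,\ldots,\ell_n}$ count maps with unrooted tight boundaries of lengths $\ell_i\geq0$. We let $F^{(g)}_{L_1,\ldots,L_m}$ count maps with rooted boundary-faces of lengths $L_i\geq1$, tight or not. Applying $\partial_t$ to the latter adds a boundary-vertex, and applying $k\partial_{t_k}$ adds a rooted boundary-face of length $k$.

All these series lie in $\cA:=\Q[t^{\pm1/2}][[t_1,t_2,\ldots]]$. So do the series $R,S$ determined by
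\begin{equation}\label{eq:RS}
R=t+\sum_{i\geq1}t_i\,[z^{-1}]\Big(z+S+\frac Rz\Big)^{i-1},\qquad
S=\sum_{i\geq1}t_i\,[z^{0}]\Big(z+S+\frac Rz\Big)^{i-1}.
\end{equation}
We write $R^{(k)},S^{(k)}$ for their $k$-th derivatives in $t$, and set
\[
\gamma:=\sqrt R,\qquad \rho:=R^{(1)}/R,\qquad \sigma:=S^{(1)}/\gamma .
\]
When all the $t_i$ vanish we have $R=t$ and $S=0$. Hence $R$, $\gamma$ and $\rho\pm\sigma$ are invertible elements of $\cA$.

\subsection{Outline}

Section~\ref{sec:trumpet} proves the trumpet decomposition, which relates $F$ to $T$. Section~\ref{sec:tutte} combines it with Tutte's equation to obtain a recursion for $T$. The main theorem is stated in Section~\ref{sec:quasi}, and proved in Section~\ref{sec:face} when some length is positive and in Section~\ref{sec:vertices} when all are zero. Section~\ref{sec:conclusion} contains final comments.

\section{The trumpet decomposition}\label{sec:trumpet}

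In this section we make a boundary-face tight by removing a planar piece around it. The decomposition is due to~\cite[Theorems~2.2 and~2.7]{BGM24}, where it is justified in the universal cover, following~\cite{BGM22}. We work instead on the surface itself, measuring curves by their crossings with the dual map as in~\cite{CE10}. Throughout the section, either $2g-2+n>0$, or the map is planar with exactly two boundaries, both faces.

\subsection{Collars}

Let $G$ be the dual map, drawn on the closed surface $X$. A boundary-face is now a punctured vertex of $G$, and a boundary-vertex is a puncture inside a face of $G$. We consider curves that avoid the punctures and the vertices of $G$ and are transverse to its edges. The \emph{length} $|\alpha|$ of a curve $\alpha$ is its number of crossings with $G$. Closed paths of the original map are such curves. Conversely, every closed curve is homotopic to a closed path of the same length.

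A \emph{collar} of a boundary-face $f$ is a closed disk $D\subset X$, bounded by such a curve, which contains $f$ and no other puncture. Its \emph{perimeter} is $|D|:=|\partial D|$. Perimeters are positive. Indeed, if $|D|=0$ then $G\subset D$, so $X$ is a sphere with at most one other puncture, a boundary-vertex, and we have excluded this case.

\begin{lem}\label{lem:simple}
A boundary-face $f$ is tight if and only if none of its collars has perimeter smaller than the length of $f$.
\end{lem}

\begin{proof}
We use two classical facts about orientable surfaces.
\begin{itemize}
\item A closed curve in general position which is not simple, but is homotopic to a simple curve, has a monogon or a bigon: one subarc, or two disjoint subarcs, bounding a disk~\cite[Theorem~2.7]{HS85}.
\item Two disjoint, homotopic, non-contractible simple closed curves bound an annulus~\cite[Lemma~2.4]{Eps66}.
\end{itemize}
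Among the shortest curves homotopic to $f$, take one in general position with the fewest self-crossings. Erasing a monogon, or exchanging the two sides of a bigon, preserves the homotopy class, does not increase the length, and removes self-crossings. So our curve is simple. Together with a small circle around $f$ it bounds an annulus, hence it bounds a collar. Conversely, the boundary of any collar is homotopic to $f$.
\end{proof}

Two nested collars are \emph{parallel} if $G$ meets the annulus between them only in disjoint arcs running from one side to the other. We identify collars that differ by an isotopy preserving $G$ and the punctures; in particular we identify parallel collars. A collar $D$ is \emph{strict} if $G\cap D$ is connected and every collar in the interior of $D$ is either parallel to $D$ or of larger perimeter.

\begin{lem}\label{lem:push}
Let $D$ be a strict collar of $f$, and $D'$ a collar of $f'$. If $f'=f$, there is a collar of $f$ of perimeter at most $|D'|$ which is nested with $D$. If $f'\neq f$ and $2g-2+n>0$, there is a collar of $f'$ of perimeter at most $|D'|$ which is disjoint from $D$.
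\end{lem}

\begin{proof}
Make $\partial D$ and $\partial D'$ transverse, with crossings away from $G$. If they meet, the arcs of $\partial D'\cap D$ are disjoint chords cutting $D$ into pieces. At least two pieces touch only one chord, so one such piece $B$ does not contain $f$. It contains no puncture, and is bounded by a chord $\beta$ and an arc $\alpha$ of $\partial D$.

Removing $B$ from $D$ and shrinking slightly gives a collar $D_-$ of perimeter $|D|-|\alpha|+|\beta|$. Since $D$ is strict, $|\beta|\geq|\alpha|$. Now slide $\beta$ across $B$, to just beyond $\alpha$. This turns $D'$ into a collar of perimeter $|D'|-|\beta|+|\alpha|\leq|D'|$, and removes two crossings with $\partial D$.

Repeating this, we make the two circles disjoint. The disks are then nested or disjoint, or else they cover $X$. In the last case $X$ is a sphere with no puncture other than $f$ and $f'$, which is excluded. Finally, the disks intersect if $f'=f$, and cannot be nested if $f'\neq f$.
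\end{proof}

\begin{lem}\label{lem:unique}
Among the collars of $f$ of minimal perimeter, exactly one is strict.
\end{lem}

\begin{proof}
Choose a collar $D$ of minimal perimeter containing as few vertices of $G$ as possible. As $G$ is connected, every component of $G\cap D$ reaches $\partial D$. If there were several components, thickening that of $f$ and filling in its holes would give a collar of smaller perimeter. So $G\cap D$ is connected.

Let $D'$ be a collar in the interior of $D$ with $|D'|=|D|$. It contains the same vertices, so $G$ meets the annulus between the two in disjoint arcs. By connectedness, no arc has both ends on $\partial D$. As the perimeters are equal, all arcs run across. Hence $D$ is strict.

Let now $D$ and $D'$ be strict and of minimal perimeter. If their boundaries cross, take $\alpha,\beta,D_-$ as in the previous proof. The minimality of $D'$ forces $|\alpha|=|\beta|$, so $D_-$ is parallel to $D$. Replacing $D$ by $D_-$ removes two crossings. We may thus assume that the collars are nested, and they are then parallel since the larger one is strict.
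\end{proof}

\subsection{The decomposition theorem}

Strictness depends only on what lies inside the collar. A \emph{trumpet} of type $(L,\ell)$ is a closed disk carrying a connected graph, with a rooted vertex $f$ of degree $L$ and with $\ell\geq1$ half-edges (\emph{legs}) ending on the boundary circle, such that the disk is a strict collar of $f$. Trumpets are taken up to orientation-preserving homeomorphism. Being rooted, they have no symmetries, so we may fix once and for all a distinguished leg in each of them.

A trumpet is weighted by $t_i$ per vertex of degree $i$ other than $f$, and by $t$ per region not touching the boundary circle. Let $A_{L,\ell}$ be the resulting generating function. A small disk around $f$ has perimeter $L$, so strictness gives $A_{L,\ell}=0$ for $\ell>L$ and $A_{L,L}=1$. Thus the matrix $A$ is unitriangular.

\begin{thm}\label{thm:trumpet}
Maps with a rooted boundary-face $f$ of length $L$ are in weight-preserving bijection with pairs formed by a trumpet of type $(L,\ell)$, for some $\ell\geq1$, and a map in which $f$ is rooted, tight and of length $\ell$. The genus and the other boundaries are unchanged. If $2g-2+n>0$, each of the other boundaries is tight in one map if and only if it is tight in the other.
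\end{thm}

\begin{proof}
Let $D$ be any strict collar of $f$. Contract $D$ to a vertex, rooted at the distinguished leg. As $G\cap D$ is connected, this amounts to contracting a spanning tree and erasing contractible loops. So the result $G/D$ is a map of the same genus, which has lost exactly those faces of $G$ that lie inside $D$. This operation is inverse to inserting a trumpet at a rooted vertex, and it respects the weights.

The collars of $f$ in $G/D$ are the collars of $G$ containing $D$ in their interior. By Lemma~\ref{lem:simple}, $f$ is tight in $G/D$ if and only if none of these has perimeter less than $|D|$. By Lemma~\ref{lem:push} and strictness, this holds if and only if $D$ has minimal perimeter. By Lemma~\ref{lem:unique} there is exactly one such $D$, which proves the bijection.

The collars of another boundary-face in $G/D$ are its collars in $G$ that are disjoint from $D$. The last claim therefore follows from Lemmas~\ref{lem:simple} and~\ref{lem:push}.
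\end{proof}

\begin{cor}\label{cor:FT}
For $m\geq1$, $s\geq0$ and $2g-2+m+s>0$, we have
\begin{equation}\label{eq:FT}
\partial_t^sF^{(g)}_{L_1,\ldots,L_m}=\sum_{\ell_1,\ldots,\ell_m\geq1}\Big(\prod_{i=1}^m\ell_iA_{L_i,\ell_i}\Big)T^{(g)}_{\ell_1,\ldots,\ell_m,0,\ldots,0},
\end{equation}
with $s$ zeros. Moreover, there are series $C_{\ell,L'}$, vanishing for $L'<\ell$, such that
\begin{equation}\label{eq:LU}
F^{(0)}_{L,L'}=\sum_{\ell\geq1}A_{L,\ell}\,C_{\ell,L'}.
\end{equation}
\end{cor}

\begin{proof}
For~\eqref{eq:FT}, apply the theorem to each boundary-face in turn; the factors $\ell_i$ account for the roots. For~\eqref{eq:LU}, apply it to the first face only. On a cylinder the two contours are homotopic, so a tight face is no longer than the other face.
\end{proof}

\section{A recursion for series of maps with tight boundaries}\label{sec:tutte}

In this section we rewrite Tutte's equation as a recursion for the series $T^{(g)}_{\ell_1,\ldots,\ell_n}$. The cases of disks and cylinders are classical, but we derive them since this takes only a few lines.

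\subsection{Tutte's equation}

We compute in the ring $\Q[t^{\pm1/2}]((x^{-1}))[[t_1,t_2,\ldots]]$. Let $\cP$ be the subring in which the coefficient of each monomial in the $t_i$ is a polynomial in $x$. We write $\phi\equiv\psi$ when $\phi-\psi\in\cP$, and $[\phi]_-$ for the part of $\phi$ with negative powers of $x$. Congruences may be multiplied by elements of $\cP$. A prime denotes $d/dx$, and we set
\[
V:=\frac{x^2}2-\sum_{i\geq1}t_i\frac{x^i}i\in\cP .
\]

An \emph{insertion} is either a polynomial in $\cA[x]$ or the symbol $\bullet$, and we put $\bullet':=0$. We define symmetric brackets, $\cA$-linear in each of their $m\geq1$ polynomial entries, by
\[
\br{x^{L_1},\ldots,x^{L_m},\bullet^s}_g:=\partial_t^sF^{(g)}_{L_1,\ldots,L_m},
\]
where $\bullet^s$ stands for $s$ copies of $\bullet$. If some $L_i$ is zero then $F$ is zero, except for $F^{(0)}_0:=t$, which counts the vertex-map. So a bracket with an entry $1$ vanishes, except for $\br1_0=t$ and $\br{1,\bullet}_0=1$. For a list $I$ of insertions, let
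\[
W_g(I):=\sum_{L\geq0}\frac{\br{x^L,I}_g}{x^{L+1}},\qquad
\widetilde W_g(I):=\sum_{a,b\geq0}\frac{\br{x^a,x^b,I}_g}{x^{a+b+2}},\qquad \widetilde W_{-1}:=0 .
\]
Tutte's equation~\cite{WL72,Eyn16} reads
\begin{equation}\label{eq:tutte}
V'\,W_g(I)\equiv\widetilde W_{g-1}(I)+\sum_{\substack{0\leq h\leq g\\J\sqcup K=I}}W_h(J)\,W_{g-h}(K)+\sum_{\phi\in I}\phi'\,W_g(I\setminus\phi).
\end{equation}
When $I$ consists of monomials, the coefficient of $x^{-L-1}$ in~\eqref{eq:tutte} describes the removal of the root edge from a first boundary of length $L+1$. The other side of this edge is an inner face (the terms $t_i$ in $V'$), the same face (the first two terms on the right), or another boundary (the last term). The general case follows by differentiating in $t$, and then by linearity.

\subsection{Disks, cylinders and Chebyshev polynomials}

Introduce the Zhukovsky variable $z=u-u^{-1}-\cdots$ and the series $Y$ by
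\[
u:=\frac{x-S}\gamma=z+z^{-1},\qquad Y:=\gamma(z-z^{-1})=z\frac{dx}{dz},\qquad\text{so that}\quad Y^2=R(u^2-4).
\]
The ring $\cP$ and the projection $[\cdot]_-$ are unchanged if we use $u$ instead of $x$. For $\ell\geq0$, let $c_\ell:=z^\ell+z^{-\ell}$, which is a polynomial in $u$. Define insertions
\[
e_\ell:=c_\ell/\ell\quad(\ell\geq1),\qquad e_0:=\bullet .
\]
Then $Ye_\ell'=z^\ell-z^{-\ell}$ for \emph{all} $\ell\geq0$.

We put $w_g(I):=YW_g(I)$ and $\widetilde w_g(I):=Y^2\widetilde W_g(I)$. For $\xi=S+\gamma(\zeta+\zeta^{-1})$, partial fractions give $Y/(x-\xi)=1+\sum_{p\geq1}(\zeta^p+\zeta^{-p})z^{-p}$. Therefore
\begin{equation}\label{eq:w}
w_g(I)=\br{1,I}_g+\sum_{p\geq1}p\,\br{e_p,I}_g\,z^{-p},\qquad
\widetilde w_g(I)=\sum_{p,q\geq1}pq\,\br{e_p,e_q,I}_g\,z^{-p-q}.
\end{equation}

\begin{lem}\label{lem:disk}
There is an invertible element $M$ of $\cP$ such that $V'-2W_0(\varnothing)=MY$. Moreover, $w_0(e_\ell)=z^{-\ell}$ for all $\ell\geq0$.
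\end{lem}

\begin{proof}
Write $V'/Y=M+N$ with $M\in\cP$ and $N=[V'/Y]_-$. When all $t_i$ vanish we have $M=1$, so $M$ is invertible in $\cP$. Equations~\eqref{eq:RS} say that $[z^0]V'=0$ and $\gamma[z^{\pm1}]V'=t$. Since $dx/Y=dz/z$, we get
\[
[x^{-1}]N=[z^0]V'=0,\qquad[x^{-2}]N=[z^0]\,xV'=2t .
\]
Hence $W:=YN/2=(V'-MY)/2$ equals $t/x+O(x^{-2})$, and
\[
V'W-W^2=(V'^2-M^2Y^2)/4\in\cP .
\]
This is~\eqref{eq:tutte} for $g=0$ and $I=\varnothing$. That equation determines all coefficients from the first one, by induction on the degree in the $t_i$ and then on $L$. So $W=W_0(\varnothing)$.

For $g=0$ and $I=(e_\ell)$, equation~\eqref{eq:tutte} now becomes
\[
Mw_0(e_\ell)\equiv e_\ell'\,W\equiv-\tfrac12M(z^\ell-z^{-\ell})=Mz^{-\ell}-\tfrac12Mc_\ell\equiv Mz^{-\ell}.
\]
Thus $w_0(e_\ell)-z^{-\ell}$ lies in $\cP$. By~\eqref{eq:w} it has only negative powers, also for $\ell=0$, so it vanishes.
\end{proof}

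\begin{prop}\label{prop:cheb}
If $2g-2+n>0$ and $\ell_1,\ldots,\ell_n\geq0$ are not all zero, then
\[
T^{(g)}_{\ell_1,\ldots,\ell_n}=\gamma^{\ell_1+\cdots+\ell_n}\br{e_{\ell_1},\ldots,e_{\ell_n}}_g .
\]
\end{prop}

\begin{proof}
For $\ell\geq1$, let $\phi_\ell:=\sum_{L=1}^\ell(A^{-1})_{\ell,L}\,x^L$, a monic polynomial of degree $\ell$. By~\eqref{eq:LU}, $\phi_\ell$ is orthogonal for $\br{\cdot,\cdot}_0$ to all polynomials of smaller degree. By Lemma~\ref{lem:disk} and~\eqref{eq:w}, we have $\br{c_p,e_q}_0=\delta_{p,q}$ for $p,q\geq1$. Hence $\phi_\ell=\gamma^\ell c_\ell=\ell\gamma^\ell e_\ell$, up to an additive constant. Inverting~\eqref{eq:FT} gives
\[
\br{\phi_{\ell_1},\ldots,\phi_{\ell_m},\bullet^s}_g=\ell_1\cdots\ell_m\,T^{(g)}_{\ell_1,\ldots,\ell_m,0,\ldots,0},
\]
and the additive constants do not contribute.
\end{proof}

\begin{rem}
Expanding as in~\eqref{eq:w} in several variables at once, we recover the interpretation of the coefficients of the Eynard--Orantin forms $\omega^{(g)}_n$ given in~\cite[Theorems~2.5 and~2.9]{BGM24}.
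\end{rem}

\subsection{The recursion}

Set $\mu:=RM$, an invertible element of $\cP$.

\begin{prop}\label{prop:rec}
Let $n\geq1$ and $2g-2+n>0$, and let $I=(e_{\ell_2},\ldots,e_{\ell_n})$ with $\ell_j\geq0$. Then
\begin{equation}\label{eq:rec}
w_g(I)=\left[\frac H{(u^2-4)\,\mu}\right]_-.
\end{equation}
Here $H=\frac12c_{\ell_2}c_{\ell_3}$ if $(g,n)=(0,3)$, $H=1/(u^2-4)$ if $(g,n)=(1,1)$, and otherwise
\begin{equation}\label{eq:H}
H=\widetilde w_{g-1}(I)+\sum^{\mathrm{st}}_{\substack{0\leq h\leq g\\J\sqcup K=I}}w_h(J)\,w_{g-h}(K)+\sum_{j=2}^nc_{\ell_j}\,w_g(I\setminus e_{\ell_j}),
\end{equation}
where the superscript restricts the sum to $2h+|J|\geq2$ and $2(g-h)+|K|\geq2$.
\end{prop}

\begin{proof}
In~\eqref{eq:tutte}, move the two terms containing $W_0(\varnothing)$ to the left-hand side, which becomes $Mw_g(I)$. Write what remains on the right as $H/Y^2$. Since $w_g(I)$ has only negative powers, dividing by $M$ gives~\eqref{eq:rec}. It remains to compute $H$.

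Outside the two special cases, the series $w_g(I\setminus e_{\ell_j})$ is multiplied by $w_0(e_{\ell_j})$ twice and by $Ye'_{\ell_j}$ once. The total factor is
\[
2z^{-\ell_j}+(z^{\ell_j}-z^{-\ell_j})=c_{\ell_j},
\]
which gives~\eqref{eq:H}. For $(1,1)$ we have $H=\widetilde w_0(\varnothing)=\sum_{p\geq1}pz^{-2p}=1/(u^2-4)$. For $(0,3)$, with $a=\ell_2$ and $b=\ell_3$, we have
\[
H=2z^{-a-b}+(z^a-z^{-a})z^{-b}+(z^b-z^{-b})z^{-a}=c_{|a-b|}.
\]
This polynomial agrees with $\frac12c_ac_b$ at $u=\pm2$. Their difference is thus divisible by $u^2-4$, and does not affect~\eqref{eq:rec}.
\end{proof}

We shall need the Taylor coefficients of $1/\mu$ at $u=\pm2$. For $k\geq0$, let $\cK_k\subset\cA$ be the $\Q$-algebra generated by $1/(\rho^2-\sigma^2)$ and by $R^{(j)}/R$ and $S^{(j)}/\gamma$ for $1\leq j\leq k+1$. The quotient rule shows that $\partial_t\cK_k\subset\cK_{k+1}$.

\begin{lem}\label{lem:mu}
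For $\epsilon=\pm1$, the coefficients of $(u-2\epsilon)^k$ in $\mu$ and in $1/\mu$ belong to $\cK_k$. Moreover, $1/\mu=\rho+\epsilon\sigma$ at $u=2\epsilon$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:disk}, the derivative of $MY=\gamma^{-1}\mu\sqrt{u^2-4}$ in $t$ at fixed $x$ is $-2W_0(\bullet)=-2/Y$. At fixed $x$, the derivative of $u$ is $-(\sigma+\rho u/2)$. Writing $\dot\mu$ for the derivative in $t$ at fixed $u$, we obtain
\[
(2\rho+\sigma u)\,\mu+(u^2-4)\Big(\big(\sigma+\tfrac12\rho u\big)\partial_u\mu+\rho\mu-\dot\mu\Big)=2 .
\]
Expand $\mu=\sum_k\mu_k(u-2\epsilon)^k$. The constant term gives $\mu_0=1/(\rho+\epsilon\sigma)$. For $k\geq1$, the term of order $k$ expresses $(4k+2)(\rho+\epsilon\sigma)\mu_k$ as a combination of the $\mu_j$ and $\partial_t\mu_j$ with $j<k$, with coefficients in $\Q[\rho,\sigma]$. So $\mu_k\in\cK_k$ by induction. The coefficient of order $k$ in $1/\mu$ is a polynomial in $1/\mu_0,\mu_1,\ldots,\mu_k$, so it also lies in $\cK_k$.
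\end{proof}

\section{Quasi-polynomiality}\label{sec:quasi}

A function of integer variables is a \emph{parity-dependent quasi-polynomial}, or quasi-polynomial for short, if it is a polynomial once the parity of each variable is fixed. Its coefficients are those of these polynomials, and its total degree is the largest of their total degrees. The Euler characteristic of moduli space is~\cite{HZ86}
\[
\chi(\mathcal M_{0,n})=(-1)^{n-1}(n-3)!,\qquad
\chi(\mathcal M_{g,n})=(-1)^{n-1}\frac{(2g+n-3)!}{(2g-2)!}\,\zeta(1-2g)\quad(g\geq1).
\]

\begin{thm}[{\cite[Theorem~4.1]{BGM24}}]\label{thm:main}
For $g\geq0$ and $n\geq1$ with $2g-2+n>0$, there is a symmetric quasi-polynomial $\fT^{(g)}_n$ of total degree $3g-3+n$ such that, for all $\ell_1,\ldots,\ell_n\geq0$,
\begin{equation}\label{eq:main}
T^{(g)}_{\ell_1,\ldots,\ell_n}=R^{(\ell_1+\cdots+\ell_n)/2}\,\fT^{(g)}_n(\ell_1^2,\ldots,\ell_n^2)-\chi(\mathcal M_{g,n})\,t^{2-2g-n}\,\delta_{\ell_1+\cdots+\ell_n,0}.
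\end{equation}
Its coefficients belong to $\cK_{3g-3+n}$. In particular they are rational functions over $\Q$ of $R^{(k)}/R$ and $S^{(k)}/\sqrt R$, $1\leq k\leq3g-2+n$.
\end{thm}

\subsection{Maps with at least one boundary-face}\label{sec:face}

We keep track of degrees and coefficients together. Let $\cQ_d$ be the span of the products $\kappa q$ where, for some $0\leq k\leq d$, we have $\kappa\in\cK_k$ and $q$ is a quasi-polynomial over $\Q$ of total degree at most $d-k$ in the squared lengths. We put $\cQ_d=0$ for $d<0$. These spaces increase with $d$, and $\cQ_d\cQ_{d'}\subset\cQ_{d+d'}$.

\begin{prop}\label{prop:quasi}
Let $n\geq1$, $2g-2+n>0$ and $d=3g-3+n$. There is $\fT^{(g)}_n\in\cQ_d$ such that $\br{e_{\ell_1},\ldots,e_{\ell_n}}_g=\fT^{(g)}_n(\ell_1^2,\ldots,\ell_n^2)$ for all $\ell_1\geq1$ and $\ell_2,\ldots,\ell_n\geq0$.
\end{prop}

\begin{proof}
We use two elementary expansions, for $\epsilon=\pm1$:
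\begin{align}
\frac1{(u-2\epsilon)^{k+1}}&=\sum_{p\geq1}p\,z^{-p}\;\frac{\epsilon^{p-k-1}}{(2k+1)!}\prod_{i=1}^k(p^2-i^2),\label{eq:pole}\\
c_\ell&=\sum_{k\geq0}(u-2\epsilon)^k\;\frac{2\epsilon^{\ell-k}}{(2k)!}\prod_{i=0}^{k-1}(\ell^2-i^2)\qquad(\ell\geq0).\label{eq:taylor}
\end{align}
The first is the binomial series for $u-2\epsilon=z(1-\epsilon/z)^2$. The second follows from $c_\ell=2\epsilon^\ell$ at $u=2\epsilon$ and from Chebyshev's equation $(u^2-4)\partial_u^2c_\ell+u\,\partial_uc_\ell=\ell^2c_\ell$.

As $\epsilon$ and $k$ vary, the factors of $pz^{-p}$ in~\eqref{eq:pole} form a basis of the quasi-polynomials in $p^2$, compatible with the degree. By~\eqref{eq:w}, the proposition is therefore equivalent to
\begin{equation}\label{eq:polar}
w_g(e_{\ell_2},\ldots,e_{\ell_n})=\sum_{\epsilon=\pm1}\sum_{k=0}^d\frac{a_{\epsilon,k}}{(u-2\epsilon)^{k+1}}\qquad\text{with }a_{\epsilon,k}\in\cQ_{d-k},
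\end{equation}
where the $a_{\epsilon,k}$ are functions of $\ell_2,\ldots,\ell_n$. We prove this by induction on $2g-2+n$.

Say that an element of $\cP[(u^2-4)^{-1}]$, depending on the lengths, has \emph{weight at most $r$} if, for both signs $\epsilon$ and all $j\in\Z$, the coefficient of $(u-2\epsilon)^j$ in its Laurent expansion at $2\epsilon$ lies in $\cQ_{r+j}$. These bounds add under products. The functions $1/(u\pm2)$ and $1/(u^2-4)$ have weight at most $1$. By Lemma~\ref{lem:mu} and~\eqref{eq:taylor}, $1/\mu$ and $c_\ell$ have weight at most $0$.

We claim that $H$ has weight at most $d$. This is immediate for $(0,3)$ and $(1,1)$. Otherwise, the induction hypothesis~\eqref{eq:polar} shows that each $w_h(J)$ occurring in~\eqref{eq:H} has weight at most $3h-1+|J|$. So the terms of the two sums in~\eqref{eq:H} have weight at most $3g-2+(n-1)=d$ and $3g-1+(n-2)=d$ respectively. Next, $\fT^{(g-1)}_{n+1}$ lies in $\cQ_{d-2}$. Applying~\eqref{eq:pole} to both sums in the formula~\eqref{eq:w} for $\widetilde w_{g-1}(I)$, we write this series as a sum of terms
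\[
\frac a{(u-2\epsilon)^{k+1}(u-2\epsilon')^{k'+1}},\qquad a\in\cQ_{d-2-k-k'},
\]
each of weight at most $d$. This proves the claim.

Thus $H/((u^2-4)\mu)$ has weight at most $d+1$. It has the form $\phi/(u^2-4)^r$ with $\phi\in\cP$. Dividing $\phi$ by $(u^2-4)^r$ with remainder, one monomial in the $t_i$ at a time, shows that its negative part is the sum of its polar parts at $u=\pm2$. So~\eqref{eq:rec} gives~\eqref{eq:polar}.
\end{proof}

The bracket is symmetric and agrees with $\fT^{(g)}_n$ when all lengths are positive. A quasi-polynomial is determined by these values, so $\fT^{(g)}_n$ is symmetric. With Proposition~\ref{prop:cheb}, this proves~\eqref{eq:main} whenever some $\ell_i$ is positive. It also proves the statement on the coefficients and the upper bound on the degree.

For instance, when $(g,n)=(0,3)$ both poles are simple, and Lemma~\ref{lem:mu} gives
\begin{equation}\label{eq:pants}
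\fT^{(0)}_3(\ell_1^2,\ell_2^2,\ell_3^2)=\frac12\sum_{\epsilon=\pm1}\epsilon^{\ell_1+\ell_2+\ell_3}(\rho+\epsilon\sigma).
\end{equation}
This agrees with the count of tight pairs of pants in~\cite[Theorem~A.1]{BGM24}.

\subsection{Maps with boundary-vertices only}\label{sec:vertices}

Fix $g$, and for $n\geq1$ with $2g-2+n>0$ put
\[
P_n(p):=\fT^{(g)}_n(p^2,0,\ldots,0)\quad(p\in\Z),\qquad\Delta_n:=P_n(0)-T^{(g)}_{0,\ldots,0},
\]
where $T$ has $n$ indices. It remains to show that $\Delta_n=\chi(\mathcal M_{g,n})t^{2-2g-n}$, and that the degree bound is attained.

\begin{lem}\label{lem:string}
We have $\partial_{t_k}\Delta_n=0$ for all $k\geq1$, and $\partial_t\Delta_n=\Delta_{n+1}$.
\end{lem}

\begin{proof}
The polynomials $U_p:=\partial_ue_p=(z^p-z^{-p})/(z-z^{-1})$ satisfy $U_0=0$, $U_1=1$ and
\[
U_{p+1}-U_{p-1}=pe_p,\qquad U_{p+1}+U_{p-1}=uU_p\qquad(p\geq1).
\]
Let $Q$ be the function on $\Z$ defined by
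\[
Q(0)=Q(1)=0,\qquad Q(p+1)-Q(p-1)=pP_n(p).
\]
It is a quasi-polynomial in $p$, and taking $p=0$ gives $Q(-1)=0$. Since $\br{1,\bullet^{n-1}}_g=0$, we have $\br{U_p,\bullet^{n-1}}_g=Q(p)$ for all $p\geq0$.

Let $(\partial,\psi)$ be either $(\partial_t,\bullet)$ or $(\partial_{t_k},x^k/k)$, so that $\partial$ adds the insertion $\psi$. At fixed $x$ we have $\partial e_p=-U_p(\partial S+u\,\partial\gamma)/\gamma$. Differentiating $P_n(p)=\br{e_p,\bullet^{n-1}}_g$ therefore gives, for $p\geq1$,
\begin{equation}\label{eq:string}
\partial P_n(p)=\br{e_p,\psi,\bullet^{n-1}}_g-\frac{\partial S}\gamma\,Q(p)-\frac{\partial\gamma}\gamma\big(Q(p+1)+Q(p-1)\big).
\end{equation}
All terms are quasi-polynomials in $p$, so the identity extends to $p=0$, where the terms in $Q$ vanish.

If $\psi=\bullet$, the bracket is $P_{n+1}(p)$. Hence $\partial_tP_n(0)=P_{n+1}(0)$, which gives $\partial_t\Delta_n=\Delta_{n+1}$.

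If $\psi=x^k/k$, expand $\psi$ in $1,e_1,\ldots,e_k$. The bracket becomes a combination of the $\fT^{(g)}_{n+1}(p^2,\ell^2,0,\ldots,0)$ with $1\leq\ell\leq k$. At $p=0$ these equal $\br{e_\ell,\bullet^n}_g$, by Section~\ref{sec:face}. Hence $\partial_{t_k}P_n(0)=\br{x^k/k,\bullet^n}_g=\partial_{t_k}T^{(g)}_{0,\ldots,0}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:string}, we may set all $t_i$ to zero to compute $\Delta_n$. This specialization cannot increase the degree, so it also suffices for the lower bound on the degree. We then have $R=t$, $S=0$ and $T^{(g)}_{0,\ldots,0}=0$. We show by induction on $n$ that
\begin{equation}\label{eq:claim}
\Delta_n=\chi(\mathcal M_{g,n})\,t^{2-2g-n},\qquad P_n(2j)\text{ has degree }3g-3+n\text{ in }j^2 .
\end{equation}

For the induction step, the first assertion follows from $\partial_t\Delta_n=\Delta_{n+1}$ and $\chi(\mathcal M_{g,n+1})=(2-2g-n)\chi(\mathcal M_{g,n})$. For the second, \eqref{eq:string} reads
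\[
P_{n+1}(2j)=\partial_tP_n(2j)+\frac{Q(2j+1)+Q(2j-1)}{2t},\qquad Q(2j+1)=\sum_{i=1}^j2iP_n(2i),
\]
so the degree in $j$ increases by exactly two.

For $g=0$ the induction starts at $n=3$, where~\eqref{eq:pants} gives $P_3(2j)=1/t$.

For $g\geq1$ it starts at $n=1$. The Harer--Zagier formula~\cite[Theorem~2]{HZ86} states that the number of rooted one-face maps of genus $g$ with $k\geq1$ edges is
\[
\eta_g(k)=\frac{(2k)!}{(k+1)!\,(k-2g)!}\,[y^{2g}]\Big(\frac{y/2}{\tanh(y/2)}\Big)^{k+1},
\]
and zero for $k<2g$. These maps have $k+1-2g$ vertices, so $\br{u^{2k}}_g=t^{1-2g}\eta_g(k)$. For a polynomial $P$ in $j^2$, put
\[
\Pi_P(k):=\frac1{k\binom{2k}k}\sum_{j=1}^k2j\binom{2k}{k+j}P(j)\qquad(k\geq1).
\]
Take $P(j)=t^{2g-1}P_1(2j)$. Expanding $u^{2k}$ in $1$ and the $e_{2j}$ gives $\Pi_P(k)=\eta_g(k)/\big(k\binom{2k}k\big)$, that is,
\begin{equation}\label{eq:HZ}
\Pi_P(k)=(k-1)(k-2)\cdots(k-2g+1)\cdot\frac1{k+1}[y^{2g}]\Big(\frac{y/2}{\tanh(y/2)}\Big)^{k+1}.
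\end{equation}
The right-hand side is a polynomial in $k$ of degree $(2g-1)+(g-1)=3g-2$. Its value at $k=0$ is $-B_{2g}/(2g)=\zeta(1-2g)$, where $B_{2g}$ is the Bernoulli number.

On the other hand, $\Pi_1=1$, because $2j\binom{2k}{k+j}=b_j-b_{j+1}$ with $b_j=(k+j)\binom{2k}{k+j}$. The identity $(k^2-j^2)\binom{2k}{k+j}=2k(2k-1)\binom{2k-2}{k-1+j}$ gives, for any $P$,
\[
\Pi_{j^2P}(k)=k^2\,\Pi_P(k)-k(k-1)\,\Pi_P(k-1).
\]
By induction, $\Pi_{j^{2r}}$ is a polynomial in $k$ with leading term $r!\,k^r$, and it vanishes at $0$ if $r\geq1$. So $\Pi_P$ is a polynomial whose degree is that of $P$ in $j^2$, and $\Pi_P(0)=P(0)$. Comparing with~\eqref{eq:HZ} proves~\eqref{eq:claim} for $n=1$.
\end{proof}

\begin{rem}
The extension to $n=0$ noted in~\cite[Remark~4.2]{BGM24} also follows. Let $g\geq2$, and let $F^{(g)}$ count maps without boundaries. Marking a vertex, an edge or a face, Euler's relation gives $(2-2g)F^{(g)}=tT^{(g)}_0-\br V_g$.

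Write $V=v_0+\sum_{p\geq1}v_pe_p$. Comparing the nonnegative powers of $z$ in $YV'=(u^2-4)\mu+2w_0(\varnothing)$ gives $(u^2-4)\mu=\sum_{p\geq1}v_pc_p-tc_0$. Hence
\[
(2-2g)F^{(g)}=-\Lambda\big((u^2-4)\mu\big)-t\Delta_1,
\]
where $\Lambda$ is the linear form with $\Lambda(c_p)=P_1(p)$ for $p\geq0$. By~\eqref{eq:taylor} and $P_1\in\cQ_{3g-2}$, the form $\Lambda$ is a combination of the Taylor coefficients of orders $j\leq3g-2$ at $u=\pm2$, with factors in $\cK_{3g-2-j}$. Only the orders $j\geq1$ contribute here, and they involve $\mu$ up to order $j-1$. So Lemma~\ref{lem:mu} gives $F^{(g)}+\chi(\mathcal M_{g,0})t^{2-2g}\in\cK_{3g-3}$.
\end{rem}

\section{Conclusion and discussion}\label{sec:conclusion}

The proof shows why a length may be set to zero in $\fT^{(g)}_n$: the other boundaries enter the recursion only through the polynomials $c_\ell$, whose expansion~\eqref{eq:taylor} is valid down to $\ell=0$. The recursion does need one boundary-face from which to remove an edge, and the correction term appears exactly when there is none.

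Setting all $t_i$ to zero, we recover Norbury's quasi-polynomials and their value at the origin~\cite{Nor10}, neither of which was used above. Our argument is algebraic from Section~\ref{sec:tutte} on. It does not replace the bijective content of~\cite{BGM24}, and it leaves open the question raised there of a bijective derivation of $T^{(g)}_{\ell_1,\ldots,\ell_n}$ for general $g$ and $n$.

\end{document}
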